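\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\pur}{\bp^{ur}}
\newcommand{\plo}{\underline{\bp}}
\newcommand{\phigh}{\overline{\bp}}
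\newcommand{\KD}{\mathcal{D}_{\boldsymbol{\Delta}}}
\newcommand{\KB}{\mathcal{B}(\plo,\phigh)}
\newcommand{\KE}{\mathcal{E}_{\btheta,M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{\bf Repricing and the Efficiency of\\ Price Regulation in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Zhou (2026) determine when limits on price differences, price floors and ceilings, and average-price caps lead a network monopolist to a Pareto efficient outcome. We give a short, self-contained proof of their theorem. Its core is one explicit change of prices: make each market's discount proportional to the absolute value of its current consumption, on the scale that keeps profit fixed. By the Cauchy--Schwarz inequality, this raises consumer surplus whenever it changes any price. The theorem follows without solving for the Pareto frontier. We also recover the Katz--Bonacich formula for efficient prices, and we derive their neutrality theorem for large spillovers from a single comparison inequality.
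\end{abstract}

\newpage

\section{Introduction}\label{sec.intro}

When a product gains value from its use elsewhere, a price cut in one market raises demand in others. A regulator who restricts the seller's prices therefore affects consumers far from the markets where the restriction binds. It is natural to ask whether the usual restrictions deliver as much consumer surplus as possible for the profit they take away.

\citet{LZ} answer this question for a monopolist facing linear demand on a network. Their main result, Theorem~1, states that limits on price differences are never efficient, and that price ceilings and average-price caps are efficient only if they are matched exactly to a point of the Pareto frontier. Their Theorem~2 determines when the same instruments become welfare neutral as spillovers grow. The hard step in the first theorem is the description of the frontier. Consumer surplus is convex in prices, so a stationary point of the planner's problem need not be optimal. They handle this by diagonalizing the network, solving the Karush--Kuhn--Tucker (KKT) system, and selecting the correct branch of the multiplier.

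This paper shows that the classification of regulations needs none of these steps. Call the gap between a market's unregulated price and its actual price its \emph{discount}. Starting from a given price vector, replace the discounts by a multiple of the absolute values of current consumption, choosing the multiple so that profit stays the same. One line of inequalities shows that consumers gain unless the price vector is unchanged. At an efficient price, then, discounts are proportional to consumption, and consumption is positive. So, unless the discounts are all zero, the firm would like to raise every price, and each regulation can be judged by whether it stops the firm from doing so.

We then obtain the Katz--Bonacich formula for efficient prices by solving the proportionality condition, which is linear. Finally, we prove the theorem on large spillovers by comparing the firm's optimal price with one fixed feasible price. Both theorems are proved in full, and no result of \citet{LZ} is assumed. The statements are theirs, and our contribution is the proof.

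\vspace{12pt}

\noindent\textbf{Related literature}\hspace{1ex}
The demand system comes from the network game of \citet{BCZ}, and its unregulated monopoly price is due to \citet{CBO} and \citet{BQ}. The spectral method used by \citet{LZ} follows the analysis of targeting in \citet{GGG}. Using current quantities to guide price changes is an old idea in regulation: \citet{VF} use them as the weights of a price cap.

Our argument combines two known devices. The first is to increase a convex function by maximizing its linearization over the feasible set. When consumption is nonnegative, our repricing is exactly one step of the generalized power method of \citet{JNRS} on an iso-profit ellipsoid. The second is to replace a vector by its absolute value, as in the variational proof of the Perron--Frobenius theorem for symmetric matrices. Applying the two at once is what removes the unwanted stationary points.

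The planner's problem is also an instance of the trust-region subproblem. \citet{MS} give its classical optimality conditions, and \citet{BV} show that first-order methods can solve it globally. The fixed points of our repricing solve an affine eigenvalue problem of the type studied by \citet{BNV}. We do not use the results of these papers.

Section~\ref{sec.model} sets out the model. Section~\ref{sec.main} states the results and compares our argument with the existing one, and Section~\ref{sec.conclusion} concludes. All proofs are in Appendix~\ref{app.proofs}.

\section{Model}\label{sec.model}

We work in the model of \citet{LZ}. One firm serves $n$ markets, with unit cost $c_i$ and price $p_i$ in market $i$. After prices are posted, the consumers simultaneously choose quantities $x_i\in\R$, and consumer $i$ receives
\[
u_i=(a_i-p_i)x_i-\tfrac12x_i^2+\delta\sum_{j}g_{ij}x_ix_j,
\qquad\text{where } a_i>c_i .
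\]
The network $\bG=(g_{ij})$ is symmetric, with nonnegative entries and zero diagonal. Its eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$. We write $\bz\gg\bzero$ if every coordinate of $\bz$ is positive, $|\bz|$ for the vector of absolute values, and $\norm{\bz}$ for the Euclidean norm.

Beyond elementary linear algebra and calculus, we use only the Perron--Frobenius theorem \citep[Chapter~8]{HJ}: $\lambda_1$ is the spectral radius of $\bG$ and has a nonnegative unit eigenvector $\bw$; if the network is connected, then $\lambda_1$ is simple and $\bw\gg\bzero$.

\begin{assumption}\label{as.delta}
$\delta>0$ and $\delta\lambda_1<1$.
\end{assumption}

The matrix $\bH:=(\bI-\delta\bG)^{-1}=\sum_{k\ge0}\delta^k\bG^k$ is then symmetric and positive definite, and $\bH\ge\bI$ entry by entry. Put $\ip{\bz}{\bz'}_{\bH}:=\bz^T\bH\bz'$, with norm $\norm{\cdot}_{\bH}$, and define
\[
\pur:=\frac{\ba+\bc}{2},\qquad \bd:=\frac{\ba-\bc}{2}\gg\bzero,\qquad \by:=\pur-\bp .
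\]
We call $\by$ the \emph{discount} of $\bp$. Note that $\ba-\bp=\bd+\by$ and $\bp-\bc=\bd-\by$. The consumers' first-order conditions read $(\bI-\delta\bG)\bx=\ba-\bp$ and give $u_i=x_i^2/2$. Hence demand, consumer surplus $V=\sum_iu_i$, and profit $\Pi=\ip{\bp-\bc}{\bx}$ are
\begin{equation}\label{eq.basic}
\bx(\bp)=\bH(\bd+\by),\qquad
V(\bp)=\tfrac12\norm{\bx(\bp)}^2,\qquad
\Pi(\bp)=\norm{\bd}_{\bH}^2-\norm{\by}_{\bH}^2 .
\end{equation}
So $\pur$ is the unregulated monopoly price, and the gradient of profit with respect to prices is $\nabla\Pi(\bp)=2\bH\by$. Outcomes relative to no regulation are denoted by $R_V:=V/V(\pur)$ and $R_\Pi:=\Pi/\Pi(\pur)$.

A \emph{regulation} is a set $K\subseteq\R^n$ of permitted prices.

\begin{assumption}\label{as.K}
$K$ is a nonempty closed convex set, and $\pur\notin K$.
\end{assumption}

Both assumptions are made by \citet{LZ} and are maintained throughout. By \eqref{eq.basic}, the firm picks the permitted price whose discount has the least $\bH$-norm. This price exists and is unique, and we denote it by $\bp^*$. Three families of regulations are of interest:
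\begin{enumerate}
\item Limits on price differences: $\KD:=\{\bp: p_i-p_j\le\Delta_{ij}\text{ for all }i,j\}$.
\item Floors and ceilings: $\KB:=\{\bp:\plo\le\bp\le\phigh\}$, where bounds may be infinite.
\item Average-price caps: $\KE:=\{\bp:\ip{\btheta}{\bp}\le M\}$, where $\btheta\ge\bzero$ and $\sum_i\theta_i=1$.
\end{enumerate}

\section{Efficiency and Neutrality of Price Regulations}\label{sec.main}

Section~\ref{sec.fixed} treats a given spillover intensity on an arbitrary network. Section~\ref{sec.large} lets the intensity tend to its upper bound on a connected network. Sections~\ref{sec.remarks} and~\ref{sec.relation} discuss the argument.

\subsection{Fixed spillovers}\label{sec.fixed}

A price is \emph{dominated} if some price in $\R^n$ gives at least as much profit and consumer surplus, and more of one of them. Following \citet{LZ}, we call a price \emph{efficient} if it is undominated and earns nonnegative profit. Let $\cP$ be the set of efficient prices. A regulation is \emph{efficient} if $\bp^*\in\cP$.

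The following lemma carries the argument.

\begin{lemma}[Repricing]\label{lem.reprice}
Let $\bp\ne\ba$ have discount $\by$, and put
\[
\bv:=|\bx(\bp)|,\qquad t:=\frac{\norm{\by}_{\bH}}{\norm{\bv}_{\bH}},\qquad \bp':=\pur-t\bv .
\]
Then $\Pi(\bp')=\Pi(\bp)$, and $V(\bp')>V(\bp)$ unless $\bp'=\bp$. Consequently, any price $\bp$ that maximizes $V$ among the prices with the same profit, and in particular any efficient price, satisfies
\begin{equation}\label{eq.prop}
\bx(\bp)\gg\bzero\qquad\text{and}\qquad \by=t\,\bx(\bp)\ \text{ for some }t\ge0 .
\end{equation}
\end{lemma}

To see the intuition, note that a small extra discount $\bz$ raises consumer surplus by about $\ip{\bx}{\bz}_{\bH}$, while the profit given up is the squared $\bH$-norm of the whole discount. The same inner product measures the benefit and the cost, so the best direction for the discount is $\bx$ itself. Because spillovers are positive, $|\bx|$ does at least as well.

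For a given $t$, condition \eqref{eq.prop} is a linear system. Solving it gives the frontier found in Lemma~2 of \citet{LZ}.

\begin{lemma}[Efficient prices]\label{lem.curve}
For $0\le\eta<2(1-\delta\lambda_1)$, let
\begin{equation}\label{eq.curve}
\bp_\eta:=\pur-\frac{\eta}{2-\eta}\Bigl(\bI-\frac{2\delta}{2-\eta}\bG\Bigr)^{-1}\bd .
\end{equation}
Profit is strictly decreasing in $\eta$. For each $\tau\le1$, exactly one $\eta$ satisfies $R_\Pi(\bp_\eta)=\tau$, and $\bp_\eta$ is the unique maximizer of $V$ subject to $R_\Pi\ge\tau$. Moreover,
\[
\cP=\{\bp_\eta:0\le\eta\le\bar\eta\},
\]
where $\bar\eta$ is the value at which profit is zero.
\end{lemma}

The discount in \eqref{eq.curve} is a multiple of the $\bd$-weighted Katz--Bonacich centrality with decay factor $2\delta/(2-\eta)$. We can now state the main theorem. Its proof uses Lemma~\ref{lem.reprice} alone, and Lemma~\ref{lem.curve} serves only to make $\cP$ explicit.

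\begin{theorem}[{\citealp[Theorem~1]{LZ}}]\label{thm.fixed}
Under Assumptions~\ref{as.delta} and~\ref{as.K}:
\begin{enumerate}[label=(\roman*)]
\item No regulation $\KD$ is efficient.
\item A regulation $\KB$ is efficient exactly when $\phigh\in\cP$.
\item A regulation $\KE$ is efficient exactly when some $\bp\in\cP$ has $\ip{\btheta}{\bp}=M$ and $\nabla R_\Pi(\bp)\propto\btheta$.
\end{enumerate}
\end{theorem}

At an efficient price other than $\pur$, the firm gains from a small increase in any one price. Limits on differences let it raise all prices together, so they always fail. Floors and ceilings succeed only if every ceiling binds. An average-price cap succeeds only if its weights match the firm's marginal gains.

\subsection{Large spillovers}\label{sec.large}

Now suppose, as \citet{LZ} do for this part, that the network is connected with $n\ge2$. Hold $K$ fixed and let $\delta\uparrow1/\lambda_1$. Define the affine function
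\[
\sA(\bp):=\frac{\ip{\bw}{\bp-\pur}}{\ip{\bw}{\bd}} .
\]
Since $K$ is convex, $\sA(K)$ is an interval. Let $A^*$ be the point of its closure that is nearest to zero. The next lemma gives the limits in Lemma~4 of \citet{LZ}. Its proof does not use $\pur\notin K$, so a singleton $K$ covers any fixed price.

\begin{lemma}[Limit outcomes]\label{lem.limit}
As $\delta\uparrow1/\lambda_1$,
\[
R_V(\bp^*)\to(1-A^*)^2\qquad\text{and}\qquad R_\Pi(\bp^*)\to1-(A^*)^2 .
\]
\end{lemma}

In their terminology, a regulation is \emph{neutral}, \emph{efficient}, or \emph{inefficient in the limit} according as $A^*=0$, $A^*<0$, or $A^*>0$. By Lemma~\ref{lem.limit}, it is neutral exactly when both ratios tend to one.

\begin{theorem}[{\citealp[Theorem~2]{LZ}}]\label{thm.large}
In the limit $\delta\uparrow1/\lambda_1$:
\begin{enumerate}[label=(\roman*)]
\item Every regulation $\KD$ is neutral.
\item A regulation $\KB$ is efficient if $\sA(\phigh)<0$, inefficient if $\sA(\plo)>0$, and neutral in all other cases.
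\item A regulation $\KE$ is efficient if $\btheta\propto\bw$, and neutral otherwise.
\end{enumerate}
\end{theorem}

In part (ii), an infinite floor in some market gives $\sA(\plo)=-\infty$, and an infinite ceiling gives $\sA(\phigh)=+\infty$.

\subsection{Remarks and discussion}\label{sec.remarks}

\textbf{An explicit improvement}\hspace{1ex}
If repricing leaves $\bp$ unchanged, the proofs show that $\bp$ satisfies \eqref{eq.prop}, lies on the curve \eqref{eq.curve}, and is undominated. So whenever a price $\bp\neq\ba$ is dominated, $\bp'$ is a closed-form price that dominates it. Condition \eqref{eq.prop} is thus a complete test, and it involves only the current prices, the current quantities, and $\pur$.

\vspace{12pt}

\noindent\textbf{What the proof uses}\hspace{1ex}
Lemma~\ref{lem.reprice} and Theorem~\ref{thm.fixed} rely only on the formulas \eqref{eq.basic}, with $\bd\gg\bzero$ and with $\bH$ symmetric, positive definite, and entrywise nonnegative. The network need not be connected. The requirement that efficient prices earn nonnegative profit is also inessential. Without it, $\cP$ is the whole curve \eqref{eq.curve}, and Theorem~\ref{thm.fixed} holds with the same proof.

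\subsection{Relationship to \texorpdfstring{\citet{LZ}}{Li and Zhou (2026)}}\label{sec.relation}

The only earlier proof of Theorem~\ref{thm.fixed} that we know is the original one. It rewrites the planner's problem in an eigenbasis and shows by a perturbation that the profit constraint binds. It then solves the KKT equations, bounds the multiplier by a sign argument, and determines it from a scalar equation. After returning to the original coordinates, it signs the profit gradient using the nonnegativity of two inverse matrices. All of this precedes the study of the three regulations, and Lemma~\ref{lem.reprice} replaces all of it. The final inspection of the three regulations is elementary in both papers, and ours follows theirs in parts (i) and (ii).

Their route can be shortened by maximizing $\Pi+\eta V$ directly, as in their Proposition~1 or in the trust-region conditions of \citet{MS}. Even then one has to find the weights $\eta$ for which this function is concave, show that those weights reach every profit level, and sign the gradient from the resulting formula. The frontier must still be built before any regulation can be classified. Our proof of Theorem~\ref{thm.fixed} has no multiplier and no second-order condition, and it does not solve for the frontier. The formula in Lemma~\ref{lem.curve} costs only one further inner product with $\bw$, a Neumann series, and compactness.

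For Theorem~\ref{thm.large}, we keep their idea of separating the leading eigenvector from the rest of $\bH$ and comparing with a fixed feasible price. This is also the usual argument for a vanishing quadratic penalty. The gain here is more modest. Inequality \eqref{eq.compare} below controls both parts of the firm's loss at once, so we need neither subsequences nor separate estimates for each eigenvector. We do not revisit the applications in their Section~4.

\section{Conclusion}\label{sec.conclusion}

The efficiency of price regulation in this model rests on one fact: unless discounts are proportional to a positive consumption vector, they can be rearranged to benefit consumers at no cost to the firm. The rearrangement is explicit, and the Cauchy--Schwarz inequality verifies it. The classification of regulations and the Katz--Bonacich formula both follow from this fact.

The argument uses the symmetry of spillovers to obtain an inner product, and their sign to justify taking absolute values. Directed networks and negative spillovers would need a different repricing.

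\newpage
\appendix
\numberwithin{equation}{section}

\begin{center}
{\bf\Large Appendix}
\end{center}

\section{Proofs}\label{app.proofs}

\subsection{Proof of Lemma~\ref{lem.reprice}}

Write $\bx=\bx(\bp)$, which is nonzero because $\bp\ne\ba$, and $\bx'=\bx(\bp')=\bH(\bd+t\bv)$. The discounts $\by$ and $t\bv$ have the same $\bH$-norm, so $\Pi(\bp')=\Pi(\bp)$. Since $\bH\bd\gg\bzero$, we have $\ip{\bx}{\bd}_{\bH}\le\ip{\bv}{\bd}_{\bH}$, with equality only if $\bx=\bv$. Since $\bH$ has nonnegative entries, $\norm{\bx}_{\bH}\le\norm{\bv}_{\bH}$. Applying the Cauchy--Schwarz inequality twice, and using $\norm{\bv}=\norm{\bx}$,
\begin{equation}\label{eq.chain}
\norm{\bx}^2
=\ip{\bx}{\bd}_{\bH}+\ip{\bx}{\by}_{\bH}
\le\ip{\bv}{\bd}_{\bH}+\norm{\bv}_{\bH}\norm{\by}_{\bH}
=\ip{\bv}{\bx'}
\le\norm{\bx}\,\norm{\bx'} .
\end{equation}
Hence $V(\bp')\ge V(\bp)$. If the two are equal, both inequalities in \eqref{eq.chain} are equalities. The first then gives $\bx=\bv$ and the second gives $\bv=\bx'$, so $\bp'=\bp$.

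Now let $\bp$ maximize $V$ among the prices with the same profit. Then $\bp\ne\ba$, because $\Pi(\ba)=\Pi(\bc)=0$ and $V(\ba)=0<V(\bc)$. By the first part, $\bp'=\bp$, that is, $\by=t\bv$. Therefore $\bx=\bH(\bd+t\bv)\gg\bzero$ and $\bv=\bx$, which is \eqref{eq.prop}.\done

\subsection{Proof of Lemma~\ref{lem.curve}}

First, any price satisfying \eqref{eq.prop} lies on the curve \eqref{eq.curve}. Substituting $\by=t\bx$ in $(\bI-\delta\bG)\bx=\bd+\by$ gives
\[
\bigl((1-t)\bI-\delta\bG\bigr)\bx=\bd,
\qquad\text{and hence}\qquad
(1-t-\delta\lambda_1)\ip{\bw}{\bx}=\ip{\bw}{\bd}.
\]
Both inner products are positive, so $t<1-\delta\lambda_1$. The matrix on the left is therefore invertible, and solving for $\by=t\bx$ gives $\bp=\bp_{2t}$.

Second, the discount of $\bp_\eta$ equals
\[
\frac{\eta}{2-\eta}\sum_{k\ge0}\Bigl(\frac{2\delta}{2-\eta}\Bigr)^{k}\bG^k\bd ,
\]
and each of its coordinates is nonnegative and strictly increasing in $\eta$. Since $\bH\ge\bI$ entrywise, \eqref{eq.basic} shows that $\Pi$ strictly falls and $V$ strictly rises along the curve.

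Finally, fix $\tau\le1$. The set $\{R_\Pi=\tau\}$ is nonempty and compact by \eqref{eq.basic}, so $V$ attains a maximum on it. Every maximizer lies on the curve, by Lemma~\ref{lem.reprice} and the first step. The curve meets the set at most once, by the second step. So it meets the set in exactly one point $\bp_\eta$, which is the unique maximizer. In particular, every price off the curve is dominated. Higher profit levels correspond to smaller $\eta$ and hence to smaller maxima of $V$. Thus $\bp_\eta$ is also the unique maximizer subject to $R_\Pi\ge\tau$, and so it is undominated. Its profit is nonnegative exactly when $\eta\le\bar\eta$.\done

\subsection{Proof of Theorem~\ref{thm.fixed}}

A price in $\cP\cap K$ satisfies \eqref{eq.prop}, with $t>0$ because $\pur\notin K$. Hence
\begin{equation}\label{eq.grad}
\nabla\Pi(\bp)=2t\,\bH\bx(\bp)\gg\bzero\qquad\text{for all }\bp\in\cP\cap K .
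\end{equation}

\noindent\textbf{Part (i).} The price $\bp^*+s\bone$ is permitted for every real $s$, so $\ip{\nabla\Pi(\bp^*)}{\bone}=0$. By \eqref{eq.grad}, $\bp^*\notin\cP$.

\medskip

\noindent\textbf{Part (ii).} If $\bp^*\in\cP$, then by \eqref{eq.grad} the firm would gain by raising any price that is below its ceiling. So $\phigh=\bp^*\in\cP$. Conversely, if $\phigh\in\cP$, then $\phigh$ is finite and belongs to $K$. For each $\bp\in K$, concavity and \eqref{eq.grad} give
\[
\Pi(\bp)\le\Pi(\phigh)+\ip{\nabla\Pi(\phigh)}{\bp-\phigh}\le\Pi(\phigh).
\]
So $\bp^*=\phigh\in\cP$.

\medskip

\noindent\textbf{Part (iii).} In terms of discounts, the cap reads $\ip{\bH^{-1}\btheta}{\by}_{\bH}\ge\ip{\btheta}{\pur}-M$, and the right side is positive. By the Cauchy--Schwarz inequality, the permitted discount of least $\bH$-norm is the unique multiple of $\bH^{-1}\btheta$ at which the cap binds. Since $\nabla R_\Pi$ is a positive multiple of $\bH\by$, it follows that $\bp^*$ is the only price with $\ip{\btheta}{\bp}=M$ and $\nabla R_\Pi(\bp)\propto\btheta$. The stated condition therefore says precisely that $\bp^*\in\cP$.\done

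\subsection{Proof of Lemma~\ref{lem.limit}}

Write $\bQ:=(1-\delta\lambda_1)\bH=\bw\bw^T+\bS$. The symmetric matrix $\bS$ sends $\bw$ to zero, and its other eigenvalues are $(1-\delta\lambda_1)/(1-\delta\lambda_i)$ for $i\ge2$. So $\bS$ is positive semidefinite, and its operator norm $\norm{\bS}$ tends to zero because $\lambda_2<\lambda_1$. The firm's discount $\by_*$ minimizes $\by^T\bQ\by=\ip{\bw}{\by}^2+\by^T\bS\by$ over permitted discounts.

The values of $\ip{\bw}{\by}$ at permitted discounts form an interval that does not depend on $\delta$. The point of its closure nearest to zero is $m:=-A^*\ip{\bw}{\bd}$. Each $s$ in the interval has $m(s-m)\ge0$, or equivalently $(s-m)^2\le s^2-m^2$. Hence, for every permitted discount $\by$,
\begin{equation}\label{eq.compare}
\bigl(\ip{\bw}{\by_*}-m\bigr)^2+\by_*^T\bS\by_*
\;\le\;\by_*^T\bQ\by_*-m^2
\;\le\;\bigl(\ip{\bw}{\by}^2-m^2\bigr)+\by^T\bS\by .
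\end{equation}
We can choose $\by$, independently of $\delta$, so that $\ip{\bw}{\by}^2-m^2$ is as small as we like. For that fixed $\by$, the last term tends to zero. So the left and middle expressions, which are nonnegative, both tend to zero.

Thus $\by_*^T\bQ\by_*\to m^2$ and $\ip{\bw}{\by_*}\to m$, while $\norm{\bS\by_*}^2\le\norm{\bS}\,\by_*^T\bS\by_*\to0$. It follows that $\bQ\by_*\to m\bw$. Also $\bQ\bd\to\ip{\bw}{\bd}\bw\neq\bzero$. By \eqref{eq.basic},
\[
R_V(\bp^*)=\frac{\norm{\bQ\bd+\bQ\by_*}^2}{\norm{\bQ\bd}^2}\to(1-A^*)^2,
\qquad
R_\Pi(\bp^*)=1-\frac{\by_*^T\bQ\by_*}{\bd^T\bQ\bd}\to1-(A^*)^2 .
\]
\done

\subsection{Proof of Theorem~\ref{thm.large}}

It suffices to find the interval $\sA(K)$. If $K$ contains a line whose direction is not orthogonal to $\bw$, then $\sA(K)=\R$ and $A^*=0$. This applies to $\KD$, with direction $\bone$. It also applies to $\KE$ when $\btheta\not\propto\bw$, taking as direction the component of $\bw$ orthogonal to $\btheta$.

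If $\btheta\propto\bw$, the largest value of $\sA$ on $\KE$ is $(M-\ip{\btheta}{\pur})/\ip{\btheta}{\bd}$. This is negative by Assumption~\ref{as.K}, so $A^*<0$. Finally, since $\bw\gg\bzero$, the interval $\sA(\KB)$ has endpoints $\sA(\plo)$ and $\sA(\phigh)$, which gives part (ii).\done

\newpage

\end{document}
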